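\documentclass{article}
\usepackage{amsmath}

\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{ROTATIONALLY INVARIANT HADRONIC FLUCTUATIONS AND THE SINGLE NODE OF THE
STRANGE ASYMMETRY IN THE NUCLEON}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the shape of the $s-\bar s$ asymmetry for all rotationally
invariant kaon-hyperon fluctuations that fall fast enough with the invariant
mass. For a family of standard valence densities, and any sum of channels, we
prove that it has exactly one node, which lies below $x=1/3$. The excess of
quarks above any given $x$ survives leading-order evolution. The excess near
$x=1$ and a lower bound on the momentum asymmetry are obtained for general
valence densities.
\end{abstract}

\section{Introduction}

A nucleon that fluctuates into a kaon and a hyperon places its strange quark
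and anti-quark in different hadrons, so their momentum distributions need not
agree \cite{signal,bro-ma}. Christiansen and Magnin \cite{cm} computed the
fluctuation in a recombination model and found a structured asymmetry, with more
quarks than anti-quarks at large $x$. Having compared two sets of valence
densities for the strange hadrons, they suggested that this excess does not
depend on that choice.

Later calculations disagree with one another. The sign is sensitive to the vertex
form factor \cite{mm} and to the channels included \cite{cao}, and the number of
nodes varies from model to model (see the discussion in Ref.~\cite{dfk}).
Chiral effective theory provides further results for particular regulators
\cite{chiral}. Closest to the present work, Vega {\it et al.} \cite{vega} found
$s<\bar s$ at small $x$ and $s>\bar s$ at large $x$ for three light-front wave
functions. Sufian {\it et al.} \cite{sufian} obtained this pattern in two models,
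and argued qualitatively that it follows from the positive strange Dirac form
factor found on the lattice. All these shapes come from evaluating selected
functions. We know of no proof of the pattern for a general class of
fluctuations.

Here we give such a proof. We keep the convolution formulas of Ref.~\cite{cm},
but leave the wave function arbitrary apart from rotational invariance and a
condition on its fall-off. Within this class we fix the number of nodes and
establish the suggested independence of the large-$x$ excess from the valence
densities. We also show by explicit examples that this independence fails outside
the class, and that the sign of the form factor alone does not fix the pattern.

\section{The $s-\bar s$ asymmetry of a rotationally invariant cloud}

Let $P_B(y)$ be the hyperon density in the nucleon, and $P_M(y)=P_B(1-y)$ that
of the kaon. At the hadronic scale, each channel contributes
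\be
s(x)=\int_x^1\frac{dy}{y}P_B(y)\,s_B(x/y),\qquad
\bar s(x)=\int_x^1\frac{dy}{y}P_M(y)\,\bar s_M(x/y).
\label{conv}
\ee
We begin with the valence densities proposed in Ref.~\cite{cm},
\be
s_B(z)=12z(1-z)^2,\qquad \bar s_M(z)=6z(1-z),
\label{val}
\ee
and relax this choice afterwards.

By rotational invariance we mean that the spin-averaged distribution of the
relative momentum is isotropic in the rest frame of the pair. This holds for any
spin and orbital state in light-front quantum mechanics of the Bakamjian-Thomas
type \cite{kp}. At fixed invariant mass $W$, the fraction $y=(E_B+k_z)/W$ is
then uniform on the interval where
\[
w(y)\equiv\frac{m_B^2}{y}+\frac{m_K^2}{1-y}\le W^2 .
\]
We call this uniform distribution a {\it shell}. On a shell, the mean of $2y-1$
is $(m_B^2-m_K^2)/W^2$. A superposition of shells has the form
\be
P_B(y)=\Phi(w(y)),\qquad \Phi\ \text{non-negative and non-increasing}.
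\label{iso}
\ee
Put $\kappa=1/r=m_B^2/m_K^2$. We call a channel {\it admissible} if
$\kappa\ge5$, $\Phi$ is bounded and not identically zero, and
\be
\frac{\Phi}{\Phi_*}\ \text{is non-increasing},\qquad
\Phi_*(W^2)=\min\Big\{1,\ \exp\frac{2m_B^2+2m_K^2-W^2}{m_B^2}\Big\}.
\label{adm}
\ee
In words, above $W^2=2(m_B^2+m_K^2)$ the function $\Phi$ must fall at least as
fast as $e^{-W^2/m_B^2}$.

The mass condition holds for $\Lambda K$ ($\kappa\simeq5.1$), for $\Sigma K$
($\kappa\simeq5.8$) and for all heavier hyperons. If the squared wave function
is $\rho(W^2)/[y(1-y)]$, then $\Phi(w)\propto\int_w^\infty\rho\,dW^2$. Hence the
holographic form $\rho\propto e^{-\lambda W^2}$ (variant I of Ref.~\cite{vega})
is admissible for $\lambda\ge1/m_B^2$. For the $P$-wave form
$\rho\propto\sigma e^{-\lambda\sigma}$, with $\sigma=W^2-(m_B+m_K)^2$, one has
$-\Phi'/\Phi=\lambda^2\sigma/(1+\lambda\sigma)$. It is admissible in the
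$\Lambda K$ and $\Sigma K$ channels for $\lambda\ge2$~GeV$^{-2}$. Multiplying an
admissible $\Phi$ by any bounded, non-negative, non-increasing function of $W$
preserves eq.~(\ref{adm}).

Our main result is the following.

\medskip\noindent
{\it For any finite sum of admissible channels with the valence densities
(\ref{val}), there is a point $x_0\in(0,1/3)$ such that $s<\bar s$ for
$0<x<x_0$, and $s>\bar s$ for all $x>x_0$ at which $s\neq0$. In each channel,
$s/\bar s\to2m_K^2/m_B^2$ as $x\to0$.}

\medskip
A sum of functions with one node each may have many nodes. We shall therefore
prove a stronger property that is preserved under addition: the function
$(s-\bar s)/[x(1/3-x)]$ is strictly increasing on $(0,1/3)$.

\paragraph{Reduction to elementary fluctuations.}
Let $t=1/y-1$ and $\tau=1/x-1$, and write $P_B(y)=\varphi(t)$,
$P_M(y)=\bar\varphi(t)$. Since $w/m_B^2=1+r+t+r/t$, and $y\to1-y$ sends $t$ to
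$1/t$, eq.~(\ref{iso}) gives
\be
\bar\varphi(t)=\varphi(1/t)=\varphi(rt).
\label{dil}
\ee
The kaon density is thus a dilation of the hyperon density. An analogous
inversion symmetry is known for energy spectra in two-body decays \cite{afk}.
A shell has $\varphi=1$ on $[r\zeta,1/\zeta]$ and $\bar\varphi=1$ on
$[\zeta,\kappa/\zeta]$, for some $\zeta<\sqrt\kappa$. A general $\Phi$ is a
superposition of shells with the positive weight $d\bar\varphi(\zeta)$.

Write $s-\bar s=6x\,d(x)$. Eqs.~(\ref{conv}) and (\ref{val}) give
\be
d(x)=2x^2\!\int_0^\tau\!\varphi(t)(\tau-t)^2dt
-x\!\int_0^\tau\!\bar\varphi(t)(\tau-t)\,dt=\int_x^1(y-x)\,g(y)\,dy ,
\label{d}
\ee
where
\be
g=4J-K,\qquad
J=\int_y^1\frac{P_B(y')}{y'^4}\,dy'=\int_0^t(1+t')^2\varphi(t')\,dt',\qquad
K=\frac{P_M(y)}{y^3}=(1+t)^3\bar\varphi(t).
\label{g}
\ee
In particular $d''=g$. We also define
\be
E(x)=d(x)+\Big(\frac13-x\Big)d'(x)=\int_x^1\Big(y-\frac13\Big)g(y)\,dy ,
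\label{E}
\ee
so that the derivative of $d/(1/3-x)$ is $E/(1/3-x)^2$.

By eq.~(\ref{adm}), every admissible $\Phi$ is a positive superposition of
copies of $\Phi_*$ with sharp cut-offs in $W$. For these {\it elementary}
fluctuations,
\be
\varphi(t)=\varphi_*(t)\equiv\min\{1,e^{-(t-1)(1-r/t)}\}
\quad\text{for}\quad r\zeta\le t\le1/\zeta,
\ee
and $\varphi=0$ otherwise, with $0\le\zeta<\sqrt\kappa$. The kaon support is
$\zeta\le t\le\kappa/\zeta$. Note that $\varphi_*=1$ on $[r,1]$ and that
$\ln\varphi_*$ is concave. As $d$ and $E$ are linear in $\varphi$, it suffices
to find their signs for elementary fluctuations. We do this in four steps.

\paragraph{(a) $g\ge0$ for $y\ge1/2$.}
Outside the kaon support, $g=4J\ge0$. Inside it we have $\zeta\le t\le1$, so
$\varphi=\varphi_*$ on $[rt,t]$. Let $Z=\ln[\varphi_*(t)/\varphi_*(rt)]$. This
equals $(1-t)(1/t-r)$ for $t\ge r$, and $(1-r)(1/t-t)$ for $t<r$. In both cases
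$Z\ge\frac45(1-t)/t$.

Write $t'=rt+(1-r)tv$ with $0\le v\le1$. Concavity gives
$\varphi_*(t')/\varphi_*(rt)\ge1+Zv$. In the term containing $Z$ we use
$(1+t')^2\ge1+2tv$ and $\int_0^1(1+2tv)v\,dv\ge(1+t)/2$. With $r\le1/5$, this
yields
\[
\frac{4J}{\varphi_*(rt)}\ge\frac43\Big[(1+t)^3-\Big(1+\frac t5\Big)^3\Big]
+\frac{32}{25}(1-t^2).
\]
Since $K=(1+t)^3\varphi_*(rt)$, we obtain
\be
\frac{3g}{\varphi_*(rt)}\ge0.84+0.6\,t-1.32\,t^2+0.968\,t^3>0
\qquad(0<t\le1).
\ee

\paragraph{(b) The set where $g<0$ is an interval.}
This set lies in the kaon support, at $t>1$. For $t\ge1$ we have
$\varphi\le e^{-4(t-1)/5}$, and so
\be
4J\big|_{t=2}\le\frac{28}{3}+4\int_0^1(2+v)^2e^{-4v/5}dv<26,\qquad
4J\big|_{t=\infty}<70 .
\label{Jb}
\ee
On the part of the support with $1\le t\le\kappa$, we have $K=(1+t)^3$ and
\[
\frac{d}{dt}(K-4J)=(1+t)^2\,[3-4\varphi(t)] .
\]
If $\zeta\le1$, then $K-4J$ is negative at $t=1$ by step (a). Its derivative
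changes sign at most once, from negative to positive, because $\varphi$ is
non-increasing there. If $\zeta>1$, then $\varphi=0$ there and $K-4J$ increases.
In both cases $K-4J$ can change sign only from negative to positive. It is
positive at all points of this part with $t\ge2$, by eq.~(\ref{Jb}) and
$\varphi\le e^{-4/5}<3/4$.

On the part of the support with $t>\kappa$, the logarithmic derivative of $K$ is
$3/(1+t)+1/t^2-r$, which decreases. While $K$ rises, it is at least
$6^3>4J$. Once $K$ falls, $K-4J$ decreases.

Hence $g<0$ exactly on an interval, with end points $y_1<y_2\le1/2$. This
interval contains the point $t=\sqrt\kappa>2$, so $y_1<1/3$. If $\zeta\le2$,
then $y_2\ge1/3$. If $\zeta>2$, then $y_2=1/(1+\zeta)$ is the edge of the kaon
support.

\paragraph{(c) $d(1/3)>0$.}
Decomposing eq.~(\ref{d}) into shells gives
$3d(1/3)=\int S(\eta)\,d\bar\varphi(\eta)$ over $0<\eta<\sqrt\kappa$, with
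\[
S(\eta)=\frac29\Big[(2-r\eta)^3-(2-1/\eta)_+^3\Big]-\frac12(2-\eta)_+^2 .
\]
Clearly $S>0$ for $\eta\ge2$. For $3/2\le\eta\le2$ we have
$S\ge\frac29(1.6^3-1.5^3)-\frac18>0$. For $\eta\le3/2$, the inequalities
$(2-r\eta)^3\ge8-12\eta/5$ and $(2-1/\eta)_+\le\eta$ give
\[
S\ge L(\eta)\equiv\frac29\Big(8-\frac{12}{5}\eta-\eta^3\Big)-\frac12(2-\eta)^2 .
\]
The function $L$ is concave. It equals $-2/9$ at $0$, is positive at $1/5$ and
$3/2$, and exceeds $1/3$ at $1/2$ and $1$. Thus $S\ge-2/9$ everywhere, $S>0$ for
$\eta\ge1/5$, and $S>1/3$ on $[1/2,1]$.

Eq.~(\ref{adm}) implies $\bar\varphi(1/2)\le e^{-0.9}\bar\varphi(1)$ and
$\bar\varphi(1/5)\le e^{-3.84}\bar\varphi(1)$. The shells with $\eta\le1$
therefore contribute at least
\[
\Big[\frac13\big(1-e^{-0.9}\big)-\frac29e^{-3.84}\Big]\bar\varphi(1)
\ge0.19\,\bar\varphi(1),
\]
and all the others contribute positively.

\paragraph{(d) $d(0)<0$ and $E(0)>0$.}
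Let $\mu_j=\int_0^\infty t^j\varphi\,dt$. By eq.~(\ref{dil}), the corresponding
moments of $\bar\varphi$ are $\kappa^{j+1}\mu_j$. Hence
\be
d(0)=(2-\kappa)\mu_0<0,\qquad d'(0)=(\kappa-4)\mu_0+(\kappa^2-4)\mu_1 .
\label{d0}
\ee
The two terms of $d(0)$ come from $s$ and $\bar s$, which gives the limit
$s/\bar s\to2/\kappa$. On each shell,
$\mu_1/\mu_0=(r\eta+1/\eta)/2\ge\kappa^{-1/2}$. It follows that
\[
3E(0)\ge\big(2-2\kappa+\kappa^{3/2}-4\kappa^{-1/2}\big)\mu_0>0 ,
\]
because the bracket is $1.39\ldots$ at $\kappa=5$ and increases for
$\kappa\ge5$.

\paragraph{The node.}
We have $E'=(1/3-x)g$. By step (b), the minimum of $E$ on $[0,1/3]$ is attained
at $0$ or at $\min(y_2,1/3)$. We know that $E(0)>0$ and $E(1/3)=d(1/3)>0$. If
$y_2<1/3$, then $K=0$ above $y_2$, and $P_B$ is supported in
$y\ge\zeta/(1+\zeta)>2/3$. In that case
\[
E(y_2)=2\int P_B(y)\,(y-y_2)\Big(y+y_2-\frac23\Big)\frac{dy}{y^4}>0 .
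\]
So $E>0$ throughout $[0,1/3]$.

For $x\ge y_2$, eq.~(\ref{d}) gives $d>0$ up to the upper end of the hyperon
support, beyond which $s=\bar s=0$. If $y_2>1/3$, then $d$ is concave on
$[1/3,y_2]$ and positive at both ends, so it is positive there too.

These inequalities pass to positive superpositions and to sums over channels.
The total $d/(1/3-x)$ therefore increases strictly on $[0,1/3)$, from a negative
value to $+\infty$, and $d>0$ for $x\ge1/3$ wherever $s\ne0$. This proves the
main result.

\paragraph{Other valence densities and higher scales.}
Since $s$ and $\bar s$ have the same integral, the main result implies
\be
N(x)\equiv\int_x^1(s-\bar s)\,dx'\ge0,\qquad
\int_0^1x^n(s-\bar s)\,dx=n\int_0^1x^{n-1}N\,dx>0\quad(n>0).
\label{tail}
\ee
Now convolve both densities (\ref{val}) with a probability distribution $V$ on
$(0,1]$. Then $N(x)$ becomes $\int N(x/z)\,dV(z)$, with $N=0$ above $1$.
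Eq.~(\ref{tail}) continues to hold, and so does $s\ge\bar s$ for $x\ge1/3$.

Leading-order non-singlet evolution to a higher scale is a convolution of this
kind, since its kernel is positive for $z<1$ and conserves quark number. Both
properties therefore hold at every higher $Q^2$. At next-to-leading order the
moments are still multiplied by positive factors, so they keep their sign.

Convolution with a log-concave density cannot increase the number of sign
changes of a function that has one \cite{karlin}. Hence there is again exactly
one sign change, below $1/3$, whenever $\ln z$ has a log-concave density under
$V$. The choice $dV\propto z^{\alpha-1}(1-z)^{1-\alpha}dz$ gives the family
\be
s_B\propto z^{\alpha-1}(1-z)^{4-\alpha},\qquad
\bar s_M\propto z^{\alpha-1}(1-z)^{3-\alpha},\qquad 0<\alpha\le1 .
\ee
At $\alpha=1$ these have the counting-rule powers $(1-z)^3$ and $(1-z)^2$.
Eq.~(\ref{tail}) also survives if $s_B$ is then made harder or $\bar s_M$
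softer, where harder means a larger integral over every interval $[z,1]$. Such
changes can only increase $N$, and they may differ from channel to channel.

\paragraph{Arbitrary valence densities.}
Let $s_B$ and $\bar s_M$ now be any normalized densities, with moments $a_n$ and
$b_n$. The densities (\ref{val}) have $a_n/b_n=4/(4+n)$, so eq.~(\ref{tail}) says
that $\int y^nP_B\,dy>(1+n/4)\int y^nP_M\,dy$. The $n$-th moment of the asymmetry
is therefore positive whenever $a_n/b_n\ge4/(4+n)$.

For $S^-=\int_0^1x(s-\bar s)\,dx$ we can do better. Set $m_B=1$ and
$W^2=2(1+r)+X$. An elementary fluctuation with $\zeta\ge1$ is a single shell
with $X\le0$. One with $\zeta<1$ consists of shells at $\min(X,X_0)$, where $X_0$
is the cut-off and $X>0$ has the weight $e^{-X}dX$. Each shell enters the
probability through its length $\ell$, where
\[
\ell^2=1-\frac{2(1+r)}{W^2}+\frac{(1-r)^2}{W^4}.
\]
This is concave in $X\ge0$, so $\ell/\sqrt X$ is non-increasing. If $X_0>3/2$,
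the quantity $\ell\,(X-3/2)$, evaluated at $\min(X,X_0)$, is then at most a
positive constant times $\sqrt X(X-3/2)$. The latter has zero integral against
$e^{-X}$. If $X_0\le3/2$, the same quantity is never positive.

In all cases $\langle W^2\rangle\le2(1+r)+3/2\le3.9$. Jensen's inequality then
gives $\langle2y-1\rangle\ge0.8/3.9>1/5$, that is, $\langle y\rangle>3/5$. If $P$
is the probability of the fluctuation, we conclude that at the hadronic scale
\be
S^->\frac P5\,(3a_1-2b_1).
\label{Sm}
\ee
For the densities (\ref{val}) this reads $S^->P/25$.

Finally, consider $x$ so close to $1$ that $\tau\le2r$. The function
$\bar\varphi$ is non-decreasing on $(0,\tau]$, so eq.~(\ref{conv}) gives
$\bar s\le\bar\varphi(\tau)/x$. Keeping only $t\in[\tau/2,\tau]$ in the quark
integral gives $s\ge\varphi(\tau/2)\int_{(1+x)/2}^1s_B\,dz$. By eq.~(\ref{dil}),
$\varphi(\tau/2)=\bar\varphi(\kappa\tau/2)$. Comparing this with
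$\bar\varphi(\tau)$ by means of eq.~(\ref{adm}), we find
\be
s(x)\ge\bar s(x)\;x\,e^{(1-2r)(1/\tau-\tau/2)}\int_{(1+x)/2}^1s_B(z)\,dz .
\label{large}
\ee
The factor multiplying $\bar s$ diverges as $x\to1$ for every $s_B$ that vanishes
no faster than a power of $1-z$. No condition on $\bar s_M$ is needed. This
proves, for admissible channels, the independence suggested in Ref.~\cite{cm}.

\paragraph{Gaussian wave functions without the Jacobian.}
The fluctuation of Brodsky and Ma \cite{bro-ma}, in the notation of
Ref.~\cite{sufian}, has $P_B\propto y(1-y)e^{-w/4\beta^2}$. It is not of the form
(\ref{iso}), but it can be treated directly. We show that with the densities
(\ref{val}), a single such channel has exactly one sign change if
$5\le\kappa\le6$ and $A\equiv m_B^2/4\beta^2\ge8/5$. For $\Lambda K$ this means
$\beta\le0.44$~GeV, which contains the fitted range $0.31(11)$~GeV of
Ref.~\cite{sufian}.

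Put $u=1/t$ and $C=A(1-r)$. By eq.~(\ref{g}), $dg/dt$ has the sign of
\[
4e^{C(u-1/u)}-R(u),\qquad R=Au^2+(A+1)u+2-Ar-\frac{Ar}{u} .
\]
The function $R$ increases. Where it is positive, the derivative of
$C(u-1/u)-\ln R$ has the sign of
\begin{multline*}
CAu^5+[C(A+1)-2A]u^4+[C(C+2)-A-1]u^3\\
+C(C+1)u^2+[C(2-Ar)-Ar]u-CAr .
\end{multline*}
The first four coefficients are positive, since $C\ge4A/5$ and $A\ge8/5$. By
Descartes' rule there is one positive root, so $dg/dt$ changes sign at most
twice. Because $g$, $d'$ and $d$ vanish at $x=1$, Rolle's theorem gives the same
bound for $d$. Also $d>0$ near $x=1$. It remains to show that $d(0)<0$.

Take averages with the weight $e^{-w/4\beta^2}dy$, so that $d(0)$ has the sign of
$\langle2t-1/t\rangle$. Integrating the derivative of $y(1-y)e^{-w/4\beta^2}$
gives $A\langle t-r/t\rangle=\langle2y-1\rangle$. Thus
\[
\langle2t-1/t\rangle=-(\kappa-2)\langle t\rangle
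+\frac{\kappa}{A}\langle2y-1\rangle .
\]
The weight is a superposition of shells, so
$\langle2y-1\rangle\le(\sqrt\kappa-1)/(\sqrt\kappa+1)<0.421$. Jensen's inequality
then gives $\langle t\rangle\ge\kappa^{-1/2}$. Since
$\kappa^{3/2}/(\kappa-2)<3.73$ for $5\le\kappa\le6$, and
$3.73\times0.421<8/5$, we have $d(0)<0$ as required.

\paragraph{Outside the admissible class.}
It is not enough that the hyperon be faster than the kaon. Take the densities
(\ref{val}) and $P_B\propto y^{p-1}(1-y)^3$ with $p>4$, so that $P_B>P_M$ for all
$y>1/2$. Then
\[
\frac{dg}{dy}\propto y^{p-5}(1-y)^3
\Big[(p-1)\Big(\frac{y}{1-y}\Big)^{5-p}-4\Big].
\]
For $p=5$ we find $g=0$, so $s$ and $\bar s$ are {\it identical}. For $4<p<5$,
the bracket changes sign once and is positive near $y=1$. The asymmetry then has
one node, with {\it anti-quarks} in excess at large $x$. The same $P_B$ with
$s_B=\bar s_M$ gives $s\ge\bar s$ for $x>1/2$. Here the sign does depend on the
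valence densities.

This example is compatible with a positive strange Dirac form factor. Take the
wave function $\sqrt{P_B(y)}\,e^{-k_\perp^2/2k_0^2}$, and give both hadrons the
same strange form factor $F(Q^2)>0$. Gaussian quark wave functions of transverse
width proportional to $1-z$ achieve this for any valence densities. The two-level
overlap formula of Ref.~\cite{sufian} then gives, for all $Q^2>0$,
\[
F_1^s\propto F\int_{1/2}^1(P_B-P_M)
\Big[e^{-(1-y)^2Q^2/4k_0^2}-e^{-y^2Q^2/4k_0^2}\Big]dy>0 .
\]

Rotational invariance alone is not enough either. For $\Phi\propto W^{-2p}$ with
$p>1$, eq.~(\ref{d}) gives $s/\bar s\sim4\kappa^p(1-x)/(p+3)$ as $x\to1$.
Anti-quarks then dominate at both ends and there are at least two nodes, although
for large $p$ the last one is very close to $x=1$. Some condition on the masses is
also needed: for $\kappa<2$, as in $\Lambda K^*$, eq.~(\ref{d0}) gives a quark
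excess at small $x$.

\section{Summary and discussion}

We have derived the structure of the strange asymmetry from two properties of a
kaon-hyperon fluctuation, its rotational invariance and its fall-off with
invariant mass. The first makes the kaon density a dilation of the hyperon
density, and fixes the small-$x$ ratio. Together with the second, it forces a
single node below $x=1/3$ for the valence densities (\ref{val}) and their
log-concave convolutions. The pattern previously seen for individual wave
functions \cite{bro-ma,cm,vega,sufian} thus holds for an infinite-dimensional
class, with arbitrary weights for the channels. Eqs.~(\ref{Sm}) and
(\ref{large}) extend the sign predictions to general valence densities,
and eq.~(\ref{tail}) to all higher scales at leading order.

These are statements about the convolution model, and their limits should be kept
in mind. We have not shown that the recombination densities of Ref.~\cite{cm} are
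admissible. Our proof does not cover the splitting functions of
Refs.~\cite{mm,cao,chiral}, which are not of the form (\ref{iso}), or
vector-meson channels. We have proved that evolution preserves eq.~(\ref{tail}),
but not that it preserves the uniqueness of the node. At three loops, evolution
adds an asymmetry of its own \cite{catani}, which must be subtracted before
comparing with data. After that subtraction, a negative value of $N(x)$ at any
$x$ would exclude, to leading-order accuracy, every admissible kaon cloud with
the valence densities allowed in eq.~(\ref{tail}) as the sole source of the
asymmetry.

\end{document}
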